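\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\HNN}{\mathsf{HNN}}
\newcommand{\closNN}{\overline{\NN}}
\newcommand{\closHNN}{\overline{\HNN}}
\newcommand{\mpPTF}{\mathsf{mpPTF}}
\newcommand{\poly}{\mathrm{poly}}

\title{Nearest Neighbors and Min-Plus Threshold Functions:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of labeled points, called anchors, represents a Boolean function when the value at every input is the label of the nearest anchor. DiCicco, Podolskii and Reichman proved that, up to duplicating variables and adding constants, polynomially many anchors have exactly the power of polynomial-size min-plus polynomial threshold functions. Real anchors correspond to arbitrary weights, and Boolean anchors to polynomial weights.

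We give a simpler proof of both statements, with the same number of anchors and the same dimensions, $n+1$ for real anchors and $O(nW)$ for Boolean anchors and weight $W$. Each anchor is a direct encoding of the coefficients of one linear form, and no correction terms are needed. The same idea shows that real anchors need no additional variables at all, which answers a question of Hajnal, Liu and Tur\'an.
\end{abstract}

\section{Introduction}

One way to understand what a classification rule can express is to match it with a model from circuit complexity. For the nearest neighbor rule on the Boolean cube there is a natural candidate. The squared distance from a Boolean input to a fixed anchor is a linear form in the input, so the rule compares the minimum of one family of linear forms with the minimum of another. A comparison of this kind is a \emph{min-plus polynomial threshold function} ($\mpPTF$).

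The converse takes more work, because distances are special linear forms. In
\[
\|\vec{y}-\vec{p}\|^2=\|\vec{y}\|^2-2\langle \vec{p},\vec{y}\rangle+\|\vec{p}\|^2,
\]
the first summand is shared by all anchors $\vec{p}$, and the second can carry the coefficients we want. The third is an unwanted offset that varies from anchor to anchor. DiCicco, Podolskii and Reichman~\cite{DPR} showed that additional coordinates can compensate for it. This gave their main theorem, the equivalence of the two models, which they then applied to circuits and to $k$-nearest neighbors.

\paragraph{Our results}
We reprove this equivalence (Theorem~\ref{th:main}) using anchors for which there is nothing to compensate. With Boolean anchors we make the offset \emph{constant}: a coefficient is stored as the position of a run of ones of fixed length. With real anchors we make the offset \emph{negligible}: shrinking the coefficient vectors by a factor $\varepsilon$ scales the useful part by $\varepsilon$ and the offset by $\varepsilon^2$. Each case comes down to one identity, and no outside result is used.

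The real construction also yields $\NN=\mpPTF(\infty)$, with no change to the set of variables (Theorem~\ref{th:noclosure}). To our knowledge this equality is new.

\paragraph{Related work}
Hajnal, Liu and Tur\'an~\cite{HLT} introduced nearest neighbor complexity. They observed that the model is contained in the $\mpPTF$ model of Hansen and Podolskii~\cite{HP}, and raised the question of whether the containment is proper. Our Lemma~\ref{lem:easy} is their observation, in the form given in~\cite{DPR}. Recent work on the model includes~\cite{Anthony,Redina}.

The only earlier proof of the converse that we know is that of~\cite{DPR} (Appendix~A.1 of the arXiv version). It first rewrites the forms in four passes, which break ties, remove negative coefficients, make the coefficients even, and add a common constant. It then encodes the coefficients in unary, computes the offset this leaves in each anchor, and cancels it in a further block. Finally, it chooses the common constant so that all these corrections are feasible. For real anchors the correction is made in one extra coordinate. We keep the tie-breaking and the use of unary blocks from that proof. The other three passes, the corrections and the feasibility estimate all disappear. The proof in~\cite{DPR} examines distances only at the substituted inputs; here a parity check also excludes ties on the rest of the larger cube.

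Our two devices have precedents. Nearest neighbor search among vectors of equal norm is maximum inner product search~\cite{RG}. Reductions between the two problems pad the vectors to equal norm~\cite{Bachrach}, or shrink and then pad them~\cite{SL}. Our Boolean codeword is a unary block followed by its complement, a standard way to fix the weight that is known as complement coding~\cite{CGR}. Real anchors obtained by moving a base point along weight vectors are used for threshold gates in~\cite{HLT,KSBa} and for certain circuits in~\cite{KSBb}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} gives the entire proof of Theorem~\ref{th:main}. The additional Theorem~\ref{th:noclosure} is proved in Appendix~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

Our notation is as follows.

\medskip
\begin{tabular}{|l}
$\Delta(\vec{x},\vec{y})=\|\vec{x}-\vec{y}\|^2$ is the squared Euclidean distance.\\
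On Boolean vectors, $\Delta$ is the Hamming distance and $|\vec{y}|$ counts the ones in $\vec{y}$.\\
Boolean vectors are also written as words, and $b^t$ is the bit $b$ repeated $t$ times.\\
The minimum of an empty family is $+\infty$.
\end{tabular}

\subsection{Boolean functions}

\begin{definition}[\cite{HLT}]
A \emph{nearest neighbor representation} of $g:\{0,1\}^d\to\{0,1\}$ is a nonempty finite set of \emph{anchors} in $\RR^d$, each either positive or negative, such that for every $\vec{y}\in\{0,1\}^d$ the anchors nearest to $\vec{y}$ are all positive if $g(\vec{y})=1$ and all negative if $g(\vec{y})=0$. An anchor is \emph{Boolean} if it lies in $\{0,1\}^d$.
\end{definition}

\begin{definition}[\cite{HP}]
An $\mpPTF$ for $f:\{0,1\}^n\to\{0,1\}$ is a nonempty finite list of \emph{terms} $T(\vec{x})=a_0+a_1x_1+\cdots+a_nx_n$ with integer coefficients, each designated \emph{left} or \emph{right}, such that
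\[
f(\vec{x})=1\iff \min_{T\text{ left}}T(\vec{x})\le\min_{T\text{ right}}T(\vec{x}).
\]
It has \emph{weight at most $W$}, for an integer $W\ge1$, if $|a_0|,\ldots,|a_n|\le W$ in every term.
\end{definition}

\subsection{Function classes}

\begin{definition}
The classes $\NN$ and $\HNN$ consist of the functions representable with polynomially many real and Boolean anchors, respectively. The class $\mpPTF(\infty)$ consists of the functions that have an $\mpPTF$ with polynomially many terms. In $\mpPTF(\poly(n))$ the weight must be polynomial too.
\end{definition}

\section{Terms vs.\ anchors}
\label{sec:main}

We first recall the closure operation in terms of which the equivalence is stated.

\begin{definition}[\cite{DPR}]
A \emph{substitution} is a map $v:\{0,1\}^n\to\{0,1\}^d$ in which every output coordinate is an input variable or a constant. The \emph{closure} $\overline{C}$ of a class $C$ consists of the functions $g\circ v$, where $g\in C$ and $v$ is a substitution with $d\le\poly(n)$.
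\end{definition}

\begin{theorem}[\cite{DPR}]
\label{th:main}
\[
\closNN=\mpPTF(\infty),\qquad \closHNN=\mpPTF(\poly(n)).
\]
\end{theorem}

The next two lemmas give the two directions.

\begin{lemma}
\label{lem:easy}
\[
\closNN\subseteq\mpPTF(\infty),\qquad \closHNN\subseteq\mpPTF(\poly(n)).
\]
Quantitatively, if $g$ is represented by $m$ anchors in $\RR^d$ and $v$ is a substitution, then $g\circ v$ has an $\mpPTF$ with $m$ terms. For Boolean anchors its weight is at most $d$.
\end{lemma}

\begin{proof}
For a bit $y$ we have $(y-p)^2=p^2+(1-2p)y$. Hence $\Delta(v(\vec{x}),\vec{p})$ is a linear form in $\vec{x}$. Put it on the left if the anchor $\vec{p}$ is positive and on the right otherwise. Comparing the two minima then computes $g\circ v$.

If $\vec{p}$ is Boolean, its form is a sum of $d$ expressions of type $0$, $1$, $x_k$ or $1-x_k$, so the coefficients are integers of absolute value at most $d$. For real anchors, the two minima differ at each of the finitely many inputs. We may therefore replace the coefficients by close enough rationals and clear denominators.
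\end{proof}

\begin{lemma}
\label{lem:hard}
\[
\mpPTF(\infty)\subseteq\closNN,\qquad \mpPTF(\poly(n))\subseteq\closHNN.
\]
Quantitatively, let $f$ have an $\mpPTF$ with $m$ terms and weight at most $W$. Then $f=g\circ v$ for a substitution $v$ and a function $g$ represented by at most $m$ anchors. These can be taken Boolean in dimension $4W(n+1)+1$, or real in dimension $n+1$.
\end{lemma}

\begin{proof}
Let $\sigma_T=0$ for a left term and $\sigma_T=1$ for a right term, and call $2T(\vec{x})+\sigma_T$ the \emph{score} of $T$ at $\vec{x}$. Terms take integer values, so the terms of least score are all left if $f(\vec{x})=1$ and all right if $f(\vec{x})=0$.

We give each term $T=a_0+a_1x_1+\cdots+a_nx_n$ an anchor $\vec{p}_T$, positive exactly when $T$ is left, so that
\begin{itemize}
\item[(a)] a term with a smaller score at $\vec{x}$ has its anchor strictly closer to $v(\vec{x})$;
\item[(b)] no Boolean point is equidistant from a positive and a negative anchor.
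\end{itemize}
This suffices: by (b) the anchors represent some function $g$, and by (a) we have $g\circ v=f$.

\medskip
\noindent\emph{Boolean anchors.}
Encode a bit $x$ and an integer $a\in[-W,W]$ by the words of length $4W$
\[
u(x)=x^{2W}\,0^{2W},\qquad w(a)=0^{W+a}\,1^{2W}\,0^{W-a}.
\]
(For $W=1$, the coefficients $-1,0,1$ become $1100$, $0110$, $0011$.) The word $w(a)$ differs from $u(0)$ in its $2W$ ones, and from $u(1)$ in $W+a$ positions of each half. Thus
\begin{equation}
\label{eq:boolean}
\Delta\big(u(x),w(a)\big)=2W+2ax.
\end{equation}
Now concatenate:
\[
v(\vec{x})=u(1)\,u(x_1)\cdots u(x_n)\,0,\qquad
\vec{p}_T=w(a_0)\,w(a_1)\cdots w(a_n)\,\sigma_T.
\]
By \eqref{eq:boolean}, $\Delta(v(\vec{x}),\vec{p}_T)=2W(n+1)+2T(\vec{x})+\sigma_T$, which gives (a). Each $w(a)$ has an even number of ones, so every Boolean $\vec{y}$ satisfies $\Delta(\vec{y},\vec{p}_T)\equiv|\vec{y}|+|\vec{p}_T|\equiv|\vec{y}|+\sigma_T\pmod 2$, which gives (b).

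\medskip
\noindent\emph{Real anchors.}
Let $\vec{o}=(\frac12,0,\ldots,0)$ and $\vec{c}_T=(2a_0+\sigma_T,a_1,\ldots,a_n)$ in $\RR^{n+1}$. Fix $\varepsilon>0$ with $\varepsilon\|\vec{c}_T\|^2<1$ for all $T$, and set
\[
v(\vec{x})=(1,x_1,\ldots,x_n),\qquad \vec{p}_T=\vec{o}-\varepsilon\vec{c}_T.
\]
For any Boolean $\vec{y}=(y_0,\ldots,y_n)$, expanding the square gives
\begin{equation}
\label{eq:real}
\Delta(\vec{y},\vec{p}_T)=\Delta(\vec{y},\vec{o})+\varepsilon\Big(2\langle\vec{c}_T,\vec{y}-\vec{o}\rangle+\varepsilon\|\vec{c}_T\|^2\Big).
\end{equation}
The second summand in the bracket lies in $[0,1)$, and the first is the integer
\[
(2y_0-1)(2a_0+\sigma_T)+2(a_1y_1+\cdots+a_ny_n).
\]
So a smaller integer means a strictly closer anchor. At $\vec{y}=v(\vec{x})$ this integer is the score of $T$, which gives (a). At every $\vec{y}$ it has the parity of $\sigma_T$, which gives (b).
\end{proof}

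This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
Since $\|\vec{c}_T\|^2\le(n+9)W^2$, we may take $1/\varepsilon=(n+9)W^2+1$. The real anchors are then rational, and for polynomial $W$ they have $O(\log n)$ bits per coordinate. This is the bit-complexity bound stated in~\cite{DPR}.
\end{remark}

For Boolean anchors the closure cannot be dropped from Theorem~\ref{th:main}: parity lies in $\mpPTF(\poly(n))$ but needs $2^n$ Boolean anchors~\cite{HP,HLT,DPR}. For real anchors it can, because an input variable can do the job of the constant coordinate $y_0$. Appendix~\ref{sec:proofs} gives the details.

\begin{theorem}
\label{th:noclosure}
\[
\NN=\mpPTF(\infty).
\]
Quantitatively, a function of $n\ge1$ variables that has an $\mpPTF$ with $m$ terms is represented by at most $2m$ anchors in $\RR^n$.
\end{theorem}

\section{Conclusion}

The equivalence of nearest neighbors and min-plus threshold functions follows from the identities \eqref{eq:boolean} and \eqref{eq:real}. Two quantitative questions remain. Is the factor $2$ in Theorem~\ref{th:noclosure} necessary? Can the dimension $O(nW)$ for Boolean anchors be lowered if polynomially more anchors are allowed?

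\appendix

\section{Omitted proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:noclosure}}

\begin{proof}
Lemma~\ref{lem:easy} gives $\NN\subseteq\mpPTF(\infty)$. Conversely, take an $\mpPTF$ for $f$ with $m$ terms and weight at most $W$. Let $M=(n+1)W+1$ and $\vec{o}=(\frac12,0,\ldots,0)\in\RR^n$. For each term $T$ and each possible value $b\in\{0,1\}$ of $x_1$, put
\[
h_{T,b}=2(a_0+a_1b)+\sigma_T-2M,\qquad
\vec{c}_{T,b}=\big((2b-1)h_{T,b},\,a_2,\ldots,a_n\big).
\]
Fix $\varepsilon>0$ with $\varepsilon\|\vec{c}_{T,b}\|^2<1$ for all $T$ and $b$. The anchors are the points $\vec{o}-\varepsilon\vec{c}_{T,b}$, positive exactly when $T$ is left. No point receives both labels, since the first coordinate of $\vec{c}_{T,b}$ has the parity of $\sigma_T$.

By the expansion \eqref{eq:real}, every anchor nearest to $\vec{x}\in\{0,1\}^n$ minimizes the integer
\[
2\langle\vec{c}_{T,b},\vec{x}-\vec{o}\rangle=(2x_1-1)(2b-1)\,h_{T,b}+2(a_2x_2+\cdots+a_nx_n).
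\]
If $b=x_1$, this equals $2T(\vec{x})+\sigma_T-2M$, which is at most $-1$. If $b\ne x_1$, it is at least $2M-2(n+1)W-1=1$. Hence every nearest anchor has $b=x_1$ and comes from a term of least score. It is therefore positive exactly when $f(\vec{x})=1$.
\end{proof}

\end{document}
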